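\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Lines, twisted cubics and universal generation on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth cubic hypersurface of dimension $d\geq 3$ over an arbitrary field, with a $0$-cycle of degree one. We show that the groups $\CH_r(X)$, $1\leq r\leq d-1$, are universally generated by lines and by curves of degree three and genus zero. Earlier results required a $0$-cycle of degree one on the variety of lines. Examples in every dimension show that neither the twisted cubics nor the hypothesis on $X$ can be dropped. As an application, whenever a cubic has a decomposition of the diagonal, it has one induced by a symmetric cycle on the square of the space of these curves. This extends to all dimensions and all fields a theorem of Shen on complex cubic threefolds and fourfolds.
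\end{abstract}

\maketitle

\section{Introduction}

A family of cycles on a variety $X$ gives a single cycle on $X$ over the function field of the base. For this reason the rationality problem calls for generators of the Chow groups of $X$ that still generate after every extension of the ground field. A flat family of curves $C\subset M\times X$ over a projective scheme $M$ defines homomorphisms
\[
C_*:\CH_{r-1}(M)\longrightarrow \CH_r(X).
\]
Following Shen \cite{shen}, we call such a homomorphism \textit{universally surjective} if it is surjective over every field extension.

Let $X\subset\PP^{d+1}_k$ be a smooth cubic hypersurface of dimension $d\geq 3$ over a field $k$, and let $h$ be the hyperplane class. Let $F$ be its variety of lines, which is smooth of dimension $2d-4$ by \cite{ak}, and let $P\subset F\times X$ be the universal line. The following theorem is due to Shen for $r=1$. After work of Mboro \cite{mboro}, it was extended to higher $r$ by Lyu.

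\begin{thm}[Shen {\cite[Theorem 1.7]{shen}}, Lyu \cite{lyu}]\label{thm known}
Assume that $F$ has a $0$-cycle of degree one or, equivalently, that $X$ has a $1$-cycle of degree one. Then $P_*:\CH_{r-1}(F)\to\CH_r(X)$ is universally surjective for $1\leq r\leq d-2$.
\end{thm}

Without this hypothesis, Shen showed that $3\gamma\in P_*\CH_0(F)+\Z h^{d-1}$ for every $1$-cycle $\gamma$; see \cite[Theorem 4.1]{shen}. In rationality questions one only knows that $X$ itself has a point, or a $0$-cycle of degree one. In this paper we find generators under that weaker assumption.

\subsection{Main results}
Let $T=\mathrm{Hilb}^{3t+1}(X)$ be the Hilbert scheme of curves of degree $3$ and arithmetic genus $0$ on $X$, and let $Q\subset T\times X$ be the universal curve. By a \textit{twisted cubic} we always mean a smooth, geometrically connected curve with this Hilbert polynomial.

\begin{thm}\label{thm main}
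Let $X$ be a smooth cubic hypersurface of dimension $d\geq 3$ over an arbitrary field $k$. If $X$ has a $0$-cycle of degree one, then
\[
P_*+Q_*:\ \CH_{r-1}(F)\oplus\CH_{r-1}(T)\longrightarrow\CH_r(X)
\]
is universally surjective for $1\leq r\leq d-1$. Moreover, $\CH_1(X)$ is generated by the norms of lines and of twisted cubics defined over finite extensions of $k$.
\end{thm}

Both the twisted cubics and the hypothesis are needed.

\begin{thm}\label{thm sharp}
Let $d\geq 3$.
\begin{enumerate}
\item In every characteristic there is a smooth cubic of dimension $d$ over some field which has a rational point and contains a twisted cubic whose class is not in $P_*\CH_0(F)+\Z h^{d-1}$.
\item There is a smooth cubic of dimension $d$ over some field for which $h^{d-1}\notin P_*\CH_0(F)+Q_*\CH_0(T)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm known} is proved by attaching to a subvariety $W\subset X$ its secant lines in $X$, using the geometry of $X^{[2]}$ studied by Galkin--Shinder \cite{gs} and Voisin \cite{voisin}. We attach to $W$ the twisted cubics in $X$ that pass through a fixed point and meet $W$ three times. After tautological conditions are imposed, they sweep out a multiple of $W$ modulo lines and linear sections. The issue is whether the multiple is prime to $3$. It is governed by the locus where the three points collide, much as in the construction of Steenrod operations on Chow groups \cite{brosnan}, and it does not depend on the equation of $X$. We can therefore compute it on one example. On the example of Theorem \ref{thm sharp}(1), it becomes a sum over the $72$ nets of twisted cubics on a cubic surface.

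\subsection{Decomposition of the diagonal}

\begin{defn}
A smooth projective variety $X$ of dimension $d$ has a \textit{Chow-theoretical decomposition of the diagonal} if $\Delta_X=X\times x+Z$ in $\CH_d(X\times X)$, where $x$ is a $0$-cycle of degree one and $Z$ is supported on $D\times X$ for a proper closed subset $D\subset X$. Over $\C$, a \textit{cohomological decomposition} is an equality of this form in $\HH^{2d}(X\times X,\Z)$.
\end{defn}

Since the $0$-cycle $x$ is part of the definition, Theorem \ref{thm main} applies with no further assumption. Put $M=F\sqcup T$ and $C=P\sqcup Q$.

\begin{thm}\label{thm chow}
A smooth cubic hypersurface $X$ of dimension $d\geq 3$ over an arbitrary field has a Chow-theoretical decomposition of the diagonal if and only if
\begin{equation}\label{eq special}
\Delta_X=X\times x+x\times X+(C\times C)_*\theta\quad\text{in }\CH_d(X\times X)
\end{equation}
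for a $0$-cycle $x$ of degree one and a symmetric $(d-2)$-cycle $\theta$ on $M\times M$. If $d\geq 4$ and $F$ has a $0$-cycle of degree one, for instance if $k=\C$, then $\theta$ can be taken on $F\times F$.
\end{thm}

\begin{thm}\label{thm coh}
A smooth complex cubic hypersurface $X$ of dimension $d\geq 3$ has a cohomological decomposition of the diagonal if and only if there is a symmetric $(d-2)$-cycle $\theta$ on $F\times F$ such that
\[
[\theta]\cdot(P^*\alpha\otimes P^*\beta)=\alpha\cdot\beta\quad\text{for all }\alpha,\beta\in\HH^d(X,\Z)_{\mathrm{prim}}.
\]
\end{thm}

Shen proved such statements for $k=\C$ and $d=3,4$, with additional decomposable terms in \eqref{eq special} and with transcendental classes in place of primitive ones \cite[Theorems 1.3 and 1.4]{shen}. Once universal generation is known for all $r$, both theorems follow quickly by Voisin's device of composing a decomposition with its transpose \cite{voisin}. In particular the assertions about $F\times F$ rest on Theorem \ref{thm known}, while the general case rests on Theorem \ref{thm main}.

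We leave two questions open. A very general complex cubic threefold has no decomposition of the diagonal, by Engel--de Gaay Fortman--Schreieder \cite{egs}, but we do not decide whether $\theta$ exists for a very general cubic of dimension $d\geq4$. We also do not know whether lines, twisted cubics and $h^{d-1}$ together generate $\CH_1(X)$ when $X$ has no $0$-cycle of degree one.

\subsection{Convention and Notation}
\begin{itemize}
\item We write $N=d+1$ and $\PP=\PP^N$. A subvariety is an integral closed subscheme.
\item For a finite extension $k'/k$, the \textit{norm} of a cycle on $X_{k'}$ is its push-forward to $X$.
\item $\PP^{[m]}$ is the Hilbert scheme of subschemes of length $m$. It is smooth of dimension $mN$ for $m\leq 3$. For a line bundle $L$ on $\PP$, we write $L^{[m]}$ for the associated tautological bundle of rank $m$.
\item A cycle on $M\times M$ is \textit{symmetric} if it is invariant, as a cycle, under the exchange of the factors.
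\item Refined Gysin maps, pseudo-divisors and localized top Chern classes are as in \cite{fulton}.
\end{itemize}

\section{Cycles modulo lines}

In this section we first collect some cycles that are generated by lines, and then construct the examples of Theorem \ref{thm sharp}. The first example will also be used in the proof of Theorem \ref{thm main}. For a smooth cubic $X$ of dimension $n\geq 2$ and $1\leq r\leq n-1$, put
\[
A_r(X)=\CH_r(X)\big/\big(3\,\CH_r(X)+P_*\CH_{r-1}(F)+\Z h^{n-r}\big).
\]

\subsection{Cones and curves of low degree}

\begin{lem}\label{lem cone}
Let $o\in X(k)$ and let $X_o$ be the union of the lines of $X$ through $o$. Every cycle of dimension $r\geq1$ on $X_o$ has its class in $P_*\CH_{r-1}(F)$. In particular $2h^{d-r}\in P_*\CH_{r-1}(F)$ for $1\leq r\leq d-2$.
\end{lem}

\begin{proof}
Take $o=(1:0:\cdots:0)$ and write the equation of $X$ as $x_0^2f_1+x_0f_2+f_3$, where the $f_i$ do not involve $x_0$. Then $X_o=\{f_1=f_2=f_3=0\}$ is the cone over the scheme $F_o\subset F$ of lines through $o$, and $X_o\setminus\{o\}\to F_o$ is a line bundle. Hence $\CH_r(X_o)=\CH_r(X_o\setminus\{o\})$ is generated by subcones. On $X$ the set $X_o$ is cut out by $f_1$ and $f_2$, so it supports the class $2h^2$ and its products with powers of $h$.
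\end{proof}

\begin{lem}\label{lem low degree}
Let $D\subset X$ be an integral curve of degree $e\leq 3$ that is not a twisted cubic. Then $[D]\in P_*\CH_0(F)+\Z h^{d-1}$.
\end{lem}

\begin{proof}
Let $\tilde D$ be the normalization and $k'=\HH^0(\tilde D,\calO)$. The degree $[k':k]$ divides $e$. If it equals $e$, then $\tilde D$ is a line on $X_{k'}$ with norm $[D]$. Otherwise $k'=k$. If $D$ lies in a plane $\Pi$, then either $\Pi\subset X$ and $[D]$ is a multiple of a line, or the cycle $\Pi\cdot X-D$ is zero or a line.

Suppose that $k'=k$ and that $D$ is not planar. Restriction to a hyperplane section $Z\subset\tilde D$ gives $4\leq h^0(\tilde D,\calO(1))\leq 1+e$. Thus $e=3$, and $\HH^0(\tilde D,\calO(m))\to\HH^0(Z,\calO(m))$ is surjective for $m=1$, hence for all $m\geq 1$. So $\HH^1(\tilde D,\calO)$ injects into $\HH^1(\tilde D,\calO(m))$ for all $m\geq1$, and therefore vanishes. By Riemann--Roch, $\omega_{\tilde D}(1)$ has degree one and two independent sections. Thus $\tilde D\cong\PP^1$, embedded by the complete linear system of degree $3$. This contradicts the hypothesis.
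\end{proof}

\subsection{An invariant that vanishes on lines}
We use the familiar device of adding one variable over a field of Laurent series.

\begin{lem}\label{lem add variable}
Let $X\subset\PP^{n+1}_k$ be a smooth cubic of dimension $n\geq2$ and let $K=k((t))$. There is a smooth cubic $X'\subset\PP^{n+2}_K$ with hyperplane section $X_K$ such that the natural map $A_1(X)\to A_1(X')$ has a left inverse.
\end{lem}

\begin{proof}
Let $f(x)$ be the equation of $X$ and let $R=k[[t]]$. Put
\[
\mathcal X=\{f(x)+t\,z\,q(x,z)=0\}\subset\PP^{n+2}_R,
\]
where $q$ is a quadratic form over $R$ such that $q(0,1)$ is a unit. The generic fibre $X'$ is smooth along $z=0$ because $X$ is smooth. By Bertini's theorem we can choose $q$ so that it is smooth on $z\neq0$ as well.

The special fibre is the cone over $X$ with vertex $v=(0:1)$. Near $v$ we have $t=-f(x)/q(x,1)$. So $\mathcal X$ is regular at $v$, with the $x_i$ as a regular system of parameters. Let $\tilde{\mathcal X}$ be the blow-up of $v$. The coordinates $x_i$ define a morphism $\pi:\tilde{\mathcal X}\to\PP^{n+1}_R$. We have an equality of Cartier divisors
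\[
\mathrm{div}(t)=D_1+3D_2,
\]
where $D_1$ is the strict transform of the cone and $D_2$ is the exceptional divisor. The morphism $\pi$ maps $D_1$ onto $X$, and it identifies $D_1\cap D_2\subset D_2$ with $X\subset\PP^{n+1}_k$.

For a $1$-cycle $\gamma$ on $X'$ with closure $\bar\gamma$ in $\tilde{\mathcal X}$, set
\[
\mathrm{sp}(\gamma)=\pi_*(D_1\cdot\bar\gamma)\in A_1(X),
\]
using \cite[\S20.1]{fulton}. If $\gamma$ is rationally trivial, then $\bar\gamma$ is rationally equivalent to $\alpha_1+\alpha_2$, where $\alpha_i$ is a $2$-cycle on $D_i$. The class $D_1\cdot\alpha_1=-3c_1(\calO(D_2))\cap\alpha_1$ is divisible by $3$. The class $D_1\cdot\alpha_2$ is restricted from $\PP^{n+1}_k$. Hence $\mathrm{sp}$ is defined on $\CH_1(X')$. For a cycle $\gamma$ on $X$ we have $\mathrm{sp}(\gamma_K)=\gamma$. In particular $\mathrm{sp}$ kills the plane section of $X'$.

Finally, let $l$ be a line on $X'_{K'}$ with $K'/K$ finite. Let $R'$ be the valuation ring of $K'$, which is finite over $R$, and let $k'$ be its residue field. Since $(0:1)\notin X'$, the image $\pi(l)$ is a line. Its closure is a line $\Lambda\subset\PP^{n+1}_{R'}$. Let $\bar l$ be the closure of $l$ in $\tilde{\mathcal X}_{R'}$. By the projection formula, $\mathrm{sp}$ sends the norm of $l$ to the norm of $\pi_*(D_1\cdot\bar l)$. The latter is a $1$-cycle on $X_{k'}$ supported on $\Lambda_{k'}$, so it is zero or a multiple of a line. Thus $\mathrm{sp}$ factors through $A_1(X')$.
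\end{proof}

Let $k_0$ be the function field of the sixth symmetric power of $\PP^2$ over a prime field. Let $S\subset\PP^3_{k_0}$ be the cubic surface obtained by blowing up the tautological point of degree $6$ of $\PP^2_{k_0}$. Let $\ell\in\CH_1(S)$ be the pull-back of the class of a line. A general member of $|\ell|$ is a twisted cubic.

\begin{prop}\label{prop example}
For every $d\geq3$ there are a field $K\supset k_0$, a smooth cubic $X/K$ of dimension $d$ having $S_K$ as a linear section, and a homomorphism $\varphi:A_1(X)\to\Z/3$ such that $\varphi(\gamma_K)=\gamma\cdot\ell$ for all $\gamma\in\CH_1(S)$.
\end{prop}

\begin{proof}
The $27$ lines of $S$ form three Galois orbits: the $6$ exceptional curves, the transforms of $15$ lines, and the transforms of $6$ conics. The sums over these orbits have intersection numbers $0$, $15$ and $12$ with $\ell$. Also $h\cdot\ell=3$. So intersection with $\ell$ defines a homomorphism $A_1(S)\to\Z/3$. Now apply Lemma \ref{lem add variable} $d-2$ times.
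\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
The cubic of Proposition \ref{prop example} has rational points and $\varphi(\ell)=1$. This proves (1).

Statement (2) refines an observation of Benoist recorded in \cite[\S1.2]{shen}. Let $X$ be the cubic $\sum_{i=0}^{N}t_ix_i^3=0$ over $K=\C((t_0))\cdots((t_N))$. This field has a henselian valuation $v$ whose value group $G$ is free on the $v(t_i)$. Let $K'/K$ be a finite extension with value group $G'$, so that $[G':G]$ divides $[K':K]$.

At a $K'$-point of $X$, two nonzero terms of the equation have the same valuation. Hence $v(t_i/t_j)\in3G'$ for some $i\neq j$ with $x_ix_j\neq0$. Thus every closed point of $X$ has degree divisible by $3$. If the point lies on a line of $X$ defined over $K'$, then that line also has a $K'$-point with $x_i=0$. This gives a second pair of indices, not containing $i$, and so $(\Z/3)^2\subset G'/G$. Thus every closed point of $F$ has degree divisible by $9$.

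A projective scheme $Z$ of dimension one has a $0$-cycle of degree $2\chi(\calO_Z)$, by d\'evissage and Riemann--Roch on the normalizations of its components. So a $K'$-point of $T$ gives a $0$-cycle of degree $2$ on $X_{K'}$, and $3$ divides $[K':K]$. It follows that all classes in $P_*\CH_0(F)+Q_*\CH_0(T)$ have degree divisible by $9$, whereas $h^{d-1}$ has degree $3$.
\end{proof}

\section{Universal generation by lines and twisted cubics}

In this section we prove Theorem \ref{thm main}. The key ingredient is the following.

\begin{prop}\label{prop key}
Let $X$ be a smooth cubic of dimension $d\geq3$ over $k$. Let $W\subset X$ be a generically smooth subvariety of dimension $r\geq1$ such that $X\setminus W$ has two distinct $k$-points. If $r=1$, assume that $3$ divides $\deg W$. Then the class of $W$ in $A_r(X)$ lies in the image of $\CH_{r-1}(T)$.
\end{prop}

We first deduce the theorem from it.

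\begin{proof}[Proof of Theorem \ref{thm main}]
The hypothesis is preserved by field extensions, so it suffices to prove surjectivity over $k$. Let $G$ be the cokernel of $P_*+Q_*$ and let $G'$ be that of $P_*$. Taking norms shows that the kernel of the base change map on either group, along a finite extension, is killed by the degree of the extension.

Let $r=d-1$, so that $\CH_r(X)=\Z h$. By the last remark we may assume that $X$ has a $k$-point $o$. Choose a hyperplane $\Lambda$ not through $o$ and a line $m\subset\Lambda$ not contained in $X$. As $\Pi$ runs through the planes with $m\subset\Pi\subset\Lambda$, the schemes $(X\cap\Pi)\sqcup\{o\}$ define a morphism $\PP^{d-2}\to T$. They sweep out the class $h$, so $G=0$.

Now let $r\leq d-2$. The Schubert class of lines in a $\PP^3$ restricts to a $0$-cycle of degree $27$ on $F$. By Theorem \ref{thm known} and norms, $27G'=0$. Since $X$ has a closed point of degree prime to $3$, Lemma \ref{lem cone} shows that
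\begin{equation}\label{eq h}
h^{d-r}\in P_*\CH_{r-1}(F).
\end{equation}
It remains to show that $G/3G$, which is the cokernel of $\CH_{r-1}(T)\to A_r(X)$, vanishes. If $X$ has a $1$-cycle of degree prime to $3$, then it has one of degree one and Theorem \ref{thm known} applies. So assume that all curves on $X$ have degree divisible by $3$. This remains true over extensions of degree prime to $3$.

The group $A_r(X)$ is generated by generically smooth subvarieties. This is clear if $k$ is perfect. Otherwise $k$ is infinite. Given a subvariety $W$ of dimension $r$, take $d-r$ general forms of large degree $m$ vanishing on $W$. They generate the maximal ideal of the regular local ring $\calO_{X,W}$, and by Bertini's theorem they cut out a smooth scheme of dimension $r$ on $X\setminus W$. So $m^{d-r}h^{d-r}-[W]$ is a sum of generically smooth subvarieties.

Let $W$ be generically smooth. Every dense open subset of $X$ has a $0$-cycle of degree one \cite[Proposition 6.8]{gll}. Hence $X\setminus W$ acquires two distinct rational points over an extension of degree prime to $3$. Proposition \ref{prop key} applies to each component of $W$ over that extension, and so $[W]=0$ in $G/3G$.

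The last assertion of the theorem follows from the case $r=1$, Lemma \ref{lem low degree} and \eqref{eq h}.
\end{proof}

\subsection{A residual formula}\label{sec residual}
Fix a rational point $o\in\PP$. The first constructions below are made over the prime field and do not involve a cubic.

Let $Y=(\PP\setminus\{o\})^{[3]}$ and let $\calZ\subset Y\times\PP$ be the universal subscheme. The Hilbert function of a finite scheme increases strictly until it reaches the length. So a scheme of length $4$ imposes independent conditions on cubics, and so does a scheme of length $5$ that is not contained in a line. The cubic forms vanishing on $\zeta\sqcup\{o\}$, for $\zeta\in Y$, therefore form a subbundle $U$ of corank $4$ of $\HH^0(\PP,\calO(3))\otimes\calO_Y$. Its base locus in $Y\times\PP$ is the set $\calZ\cup\calZ'$, where
\[
\calZ'=\{(\zeta,y): y=o,\ \text{or}\ \zeta,\ o\ \text{and}\ y\ \text{lie on a line}\}.
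\]

Let $B^\circ$ be the scheme of pairs $(\zeta,D)$, where $\zeta\in Y$ and $D\subset\PP$ is a twisted cubic containing $\zeta$ and $o$. The normal bundle $N_D$ is a quotient of $\calO_{\PP^1}(3)^{N+1}$ of rank $N-1$ and degree $3N+1$. So $N_D(-\zeta-o)$ has $h^1=0$ and $h^0=4$. It follows that $B^\circ\to Y$ is smooth of relative dimension $4$. Embed $B^\circ$ in
\[
Y\times\mathrm{Hilb}^{3t+1}(\PP)\times\PP(T_o\PP)\times\mathrm{Grass}
\]
by recording $\zeta$, $D$, the tangent line $T_oD$, and the space of cubic forms vanishing on $D$, which has codimension $10$. Let $B$ be the closure. It is projective over $Y$, and $B^\circ\subset B$ is the open set where the curve is a twisted cubic. On $B$ we have:
\begin{itemize}
\item a flat family of curves $\calC\subset B\times\PP$, with projection $p:\calC\to B$;
\item the pull-back $\mathcal L$ of $\calO(1)$ from $\PP(T_o\PP)$, with first Chern class $\psi$;
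\item a subbundle $U'\subset U$ of forms vanishing on $\calC$, such that $V=U/U'$ has rank $6$.
\end{itemize}

Evaluation gives a map $V\to\calO(3h)$ on $\calC$. Let $b:\calC'\to\calC$ be the blow-up of its zero scheme, with exceptional divisor $E$. The zero scheme contains no component of $\calC$, so $b_*[\calC']=p^*[B]$. On $\calC'$ there is an exact sequence of vector bundles
\begin{equation}\label{eq V}
0\longrightarrow V'\longrightarrow V\longrightarrow\calO(3h-E)\longrightarrow0 .
\end{equation}
The divisor $E$ has dimension $3N+4$ and maps properly to $\calZ\cup\calZ'$. We write the push-forward of $\psi\,c_5(V')\cap[E]$, once and for all, as
\[
\kappa+\kappa',\qquad \kappa\in\CH_{3N-2}(\calZ),\quad\kappa'\in\CH_{3N-2}(\calZ').
\]

Now let $X=\{f=0\}$ be a smooth cubic over $k$ containing $o$. Let $Y_0\subset X^{[3]}$ be a closed subscheme contained in $Y$, and let $\Gamma\in\CH_{r+2}(Y_0)$ with $1\leq r\leq d-1$. Since $Y$ is smooth, for every scheme $A$ of finite type over $Y$ there is a refined product
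\[
\Gamma^!:\CH_m(A)\longrightarrow\CH_{m+r+2-3N}(A\times_YY_0),\qquad\alpha\longmapsto\Delta_Y^!(\alpha\times\Gamma).
\]
It commutes with proper push-forward, flat pull-back, Chern classes and refined Gysin maps \cite[Chapter 6]{fulton}. Let $\kappa_*\Gamma$ and $\kappa'_*\Gamma$ be the push-forwards of $\Gamma^!\kappa$ and $\Gamma^!\kappa'$ to $\CH_r(X)$.

On $B\times_YY_0$ the form $f$ lies in $U$, so it defines a section $s$ of $V$. A nonzero linear form on $T_o\PP$ defines a section $\lambda$ of $\mathcal L$. Let $\calN$ be the zero scheme of $(s,\lambda)$. Let
\[
z(\Gamma)\in\CH_{r-1}(\calN)
\]
be the localized top Chern class of this section of $V\oplus\mathcal L$, applied to $\Gamma^![B]$. The curves parametrized by $\calN$ lie on $X$. So there is a morphism $\calN\to T$, and $Q_*z(\Gamma)\in\CH_r(X)$ is defined.

\begin{lem}\label{lem residual}
We have $Q_*z(\Gamma)=-\kappa_*\Gamma$ in $A_r(X)$.
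\end{lem}

\begin{proof}
Let $q:\calC'\times_YY_0\to\PP$ be the projection, which is proper, and put $\alpha=\psi\cap\Gamma^![\calC']$. Then $Q_*z(\Gamma)$ is the push-forward to $X$ of the localized top Chern class of $(V,s)$ applied to $\alpha$.

The image of $s$ in $\calO(3h-E)$ defines a pseudo-divisor $R$ with $R+E=q^*X$. On its zero scheme, $s$ is a section of $V'$. By \eqref{eq V} and the functoriality of refined Gysin maps, the localized class above is the localized top Chern class of $(V',s)$ applied to $R\cdot\alpha$. Its image in $\CH_r(q^{-1}X)$ is therefore
\[
c_5(V')\cap(R\cdot\alpha)=q^*X\cdot\big(c_5(V')\cap\alpha\big)-\Gamma^!\big(\psi\,c_5(V')\cap[E]\big).
\]
Pushing forward to $X$ gives
\[
Q_*z(\Gamma)=X\cdot q_*\big(c_5(V')\cap\alpha\big)-\kappa_*\Gamma-\kappa'_*\Gamma .
\]
The first term on the right is restricted from $\PP$, so it is a multiple of $h^{d-r}$. A line containing $\zeta\sqcup\{o\}$ with $\zeta\in Y_0$ lies on $X$. Hence $\kappa'_*\Gamma$ is supported on $X_o$, and it vanishes in $A_r(X)$ by Lemma \ref{lem cone}.
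\end{proof}

\subsection{The action of $\kappa$}
Let $\calZ_2\subset\PP^{[2]}\times\PP$ be the universal subscheme. It is the blow-up of $\PP\times\PP$ along the diagonal, and it is a double cover of $\PP^{[2]}$. On $\PP^{[2]}$ put
\[
\delta=-c_1(\calO^{[2]}),\qquad H=c_1(\calO(1)^{[2]})+\delta,\qquad\eta=c_2(\calO(1)^{[2]}).
\]
On $\calZ_2$ the class $\delta$ pulls back to the exceptional divisor, $H$ to $h_1+h_2$, and $\eta$ to $h_1(h_2-\delta)$.

Let $\tilde Y$ be the blow-up of $\PP^{[2]}\times\PP$ along $\calZ_2$, with exceptional divisor $\varepsilon$. This is the nested Hilbert scheme of pairs $\xi\subset\zeta$ of lengths $2$ and $3$. We write $g:\tilde Y\to\PP^{[3]}$ for the morphism given by $\zeta$, and $w:\tilde Y\to\PP$ for the residual point. The exact sequence $0\to\calO(-\varepsilon)\to g^*\calO^{[3]}\to\calO^{[2]}\to0$ gives
\begin{equation}\label{eq c2}
g^*c_2(\calO^{[3]})=\delta\varepsilon .
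\end{equation}

The fibre of $(g,w)$ over a point $(\zeta,y)$ of $\calZ$ is the projective space of lines in the socle of $\calO_{\zeta,y}$. In particular it has a rational point. Hence $\kappa$ is the push-forward of the restriction to $g^{-1}Y$ of some class $\tilde\kappa\in\CH^2(\tilde Y)$. After inverting $2$, the Chow ring of $\PP^{[2]}$ is the invariant part of that of $\calZ_2$. So the blow-up formula allows us to write
\begin{equation}\label{eq kappa}
\tilde\kappa=a_0\,\delta^2+a_1\,\delta\varepsilon+a_2\,\varepsilon^2+\rho,\qquad a_i\in\Z[\tfrac12].
\end{equation}
Here $\rho$ is a $\Z[\frac12]$-linear combination of $H^2$, $H\delta$, $H\varepsilon$, $\eta$ and multiples of $w^*h$. We fix such an expression over the prime field. The numbers $a_i$ are then the same for all cubics of dimension $d$ in the given characteristic.

Let $W\subset X$ be a generically smooth subvariety of dimension $r\geq1$ with $o\notin W$. Let $W_m\subset\PP^{[m]}$ be the closure of the locus of $m$ distinct points of $W$, and put
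\[
\Gamma_W=c_2(\calO^{[3]})^{r-1}\cap[W_3]\in\CH_{r+2}(W_3).
\]

\begin{lem}\label{lem action}
If $r=1$, assume that $3$ divides $\deg W$.
\begin{enumerate}
\item We have $\kappa_*\Gamma_W=(\nu a_0+a_1+a_2)[W]$ in $A_r(X)$ for some integer $\nu$. If $W$ is a twisted cubic, one can take $\nu=1$.
\item If $X\setminus W$ has a $k$-point $o'\neq o$, then there is a cycle $\Gamma'_W$ as in \S\ref{sec residual} with $\kappa_*\Gamma'_W=a_0[W]$ in $A_r(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
For every $\Gamma$ we have $\kappa_*\Gamma=w_*(\tilde\kappa\cap\Gamma^![\tilde Y])$.

(1) The class $\kappa_*\Gamma_W$ comes from $\CH_r(W)=\Z[W]$. Its coefficient can be computed over a geometric generic point $y$ of $W$, which is a smooth point.

Let $\tilde W\subset\tilde Y$ be the strict transform of $W_2\times W$. We claim that $[W_3]^![\tilde Y]$ equals $[\tilde W]$ over the smooth locus of $W$. The morphism $g$ is \'etale over the reduced subschemes and finite over the curvilinear ones. The remaining subschemes are first-order neighbourhoods of a point in a plane. Those at smooth points of $W$ form a family of dimension $3r-4$, over which the fibres of $g$ are lines. Thus the non-reduced locus has dimension less than $3r$, which proves the claim. By \eqref{eq c2}, the coefficient is
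\[
\int_{\tilde W_y}\tilde\kappa\,(\delta\varepsilon)^{r-1},
\]
where $\tilde W_y$ is the blow-up of $W_2$ along $J=\{\xi:y\in\xi\}$.

The scheme $J$ is the blow-up of $W$ at $y$. Let $e$ be its exceptional divisor; for $r=1$ this is the point $y$. We have
\[
\delta|_J=e,\qquad H|_J=h,\qquad h\cdot e=0,\qquad\textstyle\int_Je^r=(-1)^{r-1}.
\]
The inclusion $J\subset W_2$ is a regular embedding of codimension $r$. Indeed, both schemes are smooth along $e$, and elsewhere the inclusion is \'etale locally $\{y\}\times W\subset W\times W$. The double cover $\mathrm{Bl}_\Delta(W\times W)\to W_2$ maps the fibre over $y$ of the first projection isomorphically onto $J$. That fibre has trivial normal bundle, and the ramification divisor of the cover is the exceptional divisor. Hence $c_1(N_{J/W_2})=e$.

By the formula for Segre classes, the push-forward of $\varepsilon^j$ to $W_2$ is $0$ for $0<j<r$. It is $(-1)^{r-1}[J]$ for $j=r$, and $(-1)^{r-1}e$ for $j=r+1$. Therefore
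\[
\int\delta\varepsilon\,(\delta\varepsilon)^{r-1}=\int\varepsilon^2(\delta\varepsilon)^{r-1}=(-1)^{r-1}\int_Je^r=1 .
\]
Put $\nu=\int\delta^2(\delta\varepsilon)^{r-1}$. If $W$ is a twisted cubic, then $W_2=\PP^2$ and $\delta$ is the class of a line, so $\nu=1$.

It remains to treat $\rho$. The class $w^*h$ vanishes on $\tilde W_y$. If $r\geq2$, then $H^2$, $H\delta$ and $\eta$ contribute zero because $\varepsilon^{r-1}$ pushes forward to zero, and $H\varepsilon$ contributes $\pm\int_Jhe^{r-1}=0$. If $r=1$ and $m=\deg W$, then $H^2$, $H\delta$, $H\varepsilon$ and $\eta$ have degrees $m^2$, $m$, $m$ and $m(m-1)/2$. These are all divisible by $3$. This proves (1).

(2) Since $d\geq3$, we can choose a plane $\Pi\subset\PP(T_{o'}X)$. It parametrizes subschemes of length $2$ of $X$ supported at $o'$. Disjoint union embeds $W\times\Pi$ in $Y$, and we take $\Gamma'_W=[W\times\Pi]$. The preimage of $W\times\Pi$ under $g$ has two disjoint parts. One is contracted to $o'$ by $w$ and contributes nothing. The other is a copy of $W\times\Pi$ along which $g$ is \'etale, and it contributes $(\int_\Pi\tilde\kappa)[W]$. On $\Pi$ the classes $\varepsilon$, $H$, $\eta$ and $w^*h$ vanish, while $\delta=c_1(\calO_\Pi(-1))$. So $\int_\Pi\tilde\kappa=a_0$.
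\end{proof}

\subsection{The coefficient}

\begin{lem}\label{lem coefficient}
For every $d\geq3$ and in every characteristic, $a_0+a_1+a_2\equiv-1\pmod3$.
\end{lem}

\begin{proof}
Take $S\subset X$ and $\varphi$ as in Proposition \ref{prop example}. Over the algebraic closure, the twisted cubics on $S$ form open subsets of $72$ nets, each of which defines a birational morphism to $\PP^2$. In terms of the exceptional curves $E_i$, their classes are listed in the following table, up to permutation of the $E_i$.
\[
\begin{array}{l|c|c}
\text{class of }D& D\cdot\ell&\text{number of classes}\\\hline
\ell&1&1\\
2\ell-E_1-E_2-E_3&2&20\\
3\ell-2E_1-E_2-E_3-E_4-E_5&3&30\\
4\ell-2E_1-2E_2-2E_3-E_4-E_5-E_6&4&20\\
5\ell-2E_1-\cdots-2E_6&5&1
\end{array}
\]

The surface $S$ is rational over the infinite field $k_0$. Choose a general rational point of $S$, which we may take to be $o$ after a change of coordinates, and a general rational tangent direction $\tau\subset T_oS$. Containing $\tau$ imposes two independent conditions on each net, and the resulting $72$ curves are smooth. Choose $\lambda$ with $\ker\lambda\cap T_oS=\tau$. Let $W\in|\ell|$ be general. It is a twisted cubic that avoids $o$ and meets the $72$ curves transversally.

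Apply the construction of \S\ref{sec residual} to $\Gamma_W=[W_3]$, where $W_3\cong\PP^3$. Let $\calN^\circ\subset\calN$ be the open part lying over $B^\circ$. It parametrizes pairs $(\zeta,D)$, where $D\subset X$ is a twisted cubic through $o$ with $T_oD\subset\ker\lambda$, and $\zeta\subset D\cap W$. The restriction map
\[
\HH^0(D,\calO(1))\to\HH^0(\zeta\sqcup\{o\},\calO(1))
\]
is an isomorphism, also in families. So $D$ lies in the span of $S$, and hence in $S$. Therefore $\calN^\circ$ is the finite \'etale scheme of pairs consisting of one of the $72$ curves $D$ and three of the points of $D\cap W$.

These are reduced isolated zeros of a section of a bundle of rank $7$ on the smooth sevenfold $B^\circ\times_YW_3$. Hence
\[
z(\Gamma_W)=[\calN^\circ]+z',
\]
where $z'$ is supported on $\calN\setminus\calN^\circ$. A scheme with Hilbert polynomial $3t+1$ that contains a twisted cubic is equal to it. So Lemma \ref{lem low degree} applies to every component of every curve occurring in $z'$, and $Q_*z'=0$ in $A_1(X)$. We obtain
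\[
\varphi\big(Q_*z(\Gamma_W)\big)=\sum_D\binom{D\cdot\ell}{3}\,D\cdot\ell=30\cdot1\cdot3+20\cdot4\cdot4+1\cdot10\cdot5=460\equiv1\pmod 3 .
\]
By Lemmas \ref{lem residual} and \ref{lem action}(1), the left side is $-(a_0+a_1+a_2)\varphi(W)$. Since $\varphi(W)=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop key}]
After a change of coordinates, one of the two given points is $o$. Call the other one $o'$. With the notation of Lemma \ref{lem action}, Lemmas \ref{lem residual} and \ref{lem coefficient} give
\[
Q_*z(\Gamma_W)+(1-\nu)\,Q_*z(\Gamma'_W)=-(a_0+a_1+a_2)[W]=[W]\quad\text{in }A_r(X).\qedhere
\]
\end{proof}

\section{Decomposition of the diagonal in all dimensions}

We now prove Theorems \ref{thm chow} and \ref{thm coh}. Both follow from the next statement.

\begin{prop}\label{prop symmetrize}
Let $X$ be a smooth, geometrically connected projective variety of dimension $d\geq 2$. Let $C\subset M\times X$ be a flat family of curves over a projective scheme such that $C_*:\CH_{r-1}(M)\to\CH_r(X)$ is universally surjective for $1\leq r\leq d-1$. If $X$ has a Chow-theoretical decomposition of the diagonal, then \eqref{eq special} holds for some $0$-cycle of degree one and some symmetric $(d-2)$-cycle $\theta$ on $M\times M$. Over $\C$, a cohomological decomposition gives the same equality in cohomology.
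\end{prop}

For projective schemes $A,A'$ and classes $u\in\CH_*(X\times A)$, $u'\in\CH_*(X\times A')$, put
\[
u*u'=(\mathrm{pr}_{A\times A'})_*\Delta_X^!(u\times u').
\]
If $A=A'=X$, this is the composition $u'\circ{}^tu$. We need a version of \cite[Lemma 3.4]{shen} that allows $A$ to be singular.

\begin{lem}\label{lem symmetric}
The class $u*u$ is represented by a symmetric cycle.
\end{lem}

\begin{proof}
On projective schemes with an involution, consider the classes represented by invariant cycles. They are preserved by equivariant proper push-forward and flat pull-back.

They are also preserved by $c_1(L)$ for an equivariant line bundle $L$. To see this, it suffices to find on each invariant subvariety a rational section of $L$ with invariant divisor. Any nonzero section will do if the action on the subvariety is trivial, and otherwise Hilbert's Theorem 90 provides an invariant section. Consequently these classes are preserved by the Segre and Chern classes of equivariant vector bundles.

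The cycle $u\times u$ is invariant. The map $\Delta_X^!$ is computed by forming normal cones, taking their closures in the projective completion of the normal bundle, capping with a Chern class of the universal quotient bundle, and pushing forward \cite[Proposition 6.1]{fulton}. Each step is equivariant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop symmetrize}]
Write $\Delta_X=X\times x+Z$ with $Z$ supported on $D\times X$. We claim that
\begin{equation}\label{eq lift}
Z=(\id\times C)_*\Gamma+y\times X\quad\text{in }\CH_d(X\times X)
\end{equation}
for some $\Gamma\in\CH_{d-1}(X\times M)$ and $y\in\CH_0(X)$. This is clear if $\dim D=0$. Otherwise let $K$ be the function field of a component of $D$ of maximal dimension $m$. The restriction of $Z$ to $X_K$ has dimension $d-m$, with $1\leq d-m\leq d-1$. It is therefore the image of a cycle on $M_K$. Take the closure of that cycle and subtract its image from $Z$, for each such component. By the localization sequence this lowers $\dim D$, and \eqref{eq lift} follows by induction.

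Put $u=(\id\times C)_*\Gamma$ and $\theta=\Gamma*\Gamma$. Then $\theta$ is symmetric by Lemma \ref{lem symmetric}. Since $\Delta_X^!$ commutes with flat pull-back and proper push-forward, we have $u*u=(C\times C)_*\theta$. On the other hand $u=\Delta_X-X\times x-y\times X$. Expanding gives
\[
u*u=\Delta_X-X\times x'-x'\times X,\qquad x'=x+y-(\deg y)\,x .
\]
The cycle $x'$ has degree one, so this is \eqref{eq special}. For a cohomological decomposition, \eqref{eq lift} is unchanged and the last computation takes place in cohomology.
\end{proof}

To use lines alone, we need the case of divisors, which Theorem \ref{thm known} does not cover.

\begin{lem}\label{lem divisor}
Let $X$ be a smooth cubic of dimension $d\geq4$ with a $1$-cycle $\gamma$ of degree one. Then $P_*:\CH_{d-2}(F)\to\CH_{d-1}(X)=\Z h$ is universally surjective.
\end{lem}

\begin{proof}
For $\xi\in\CH_{d-2}(F)$, the divisor $P_*\xi$ has degree $\xi\cdot P^*h^{d-1}$. By \cite[Proposition 4.2(ii)]{shen}, one has $P^*\gamma_1\cdot P^*\gamma_2=5\deg\gamma_1\deg\gamma_2$ for $1$-cycles $\gamma_1,\gamma_2$. Hence $P_*P^*\gamma=5h$.

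In the Grassmannian of lines we have $[F]=18\sigma_{3,1}+27\sigma_{2,2}$ and $P^*h^{d-1}=\sigma_{d-2}|_F$. For $d\geq4$, Pieri's formula gives $\sigma_{d-2}\cdot[F]=45\sigma_{d,2}+18\sigma_{d-1,3}$. Thus $P_*(\sigma_{d-3,1}|_F)$ has degree $18$ and equals $6h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm chow}]
The cycle $(C\times C)_*\theta$ is supported on $D\times X$, where $D$ is swept out by a family of curves of dimension at most $d-2$. So \eqref{eq special} is a decomposition of the diagonal. Conversely, if $X$ has a decomposition of the diagonal, then it has a $0$-cycle of degree one, and we apply Theorem \ref{thm main} and Proposition \ref{prop symmetrize}. For the last assertion, use Theorem \ref{thm known} and Lemma \ref{lem divisor} in place of Theorem \ref{thm main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm coh}]
The case $d=3$ is \cite[Theorem 1.4]{shen}, so let $d\geq4$. If $X$ has a cohomological decomposition, then Proposition \ref{prop symmetrize} applies to $P$, by Theorem \ref{thm known} and Lemma \ref{lem divisor}. Pairing \eqref{eq special} with $\alpha\otimes\beta$ gives the required identity.

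Conversely, suppose that $\theta$ is given. Let $I\subset\HH^{2d}(X\times X,\Z)$ be the subgroup generated by $X\times\mathrm{pt}$ and by the cycles that do not dominate the first factor. It contains $u=[(P\times P)_*\theta]$ and all products of two cycles. The correspondence
\[
\pi=3\Delta_X-\sum_{i=0}^dh^i\times h^{d-i}
\]
is three times the projector onto the primitive cohomology. Since $\HH^*(X\times X,\Z)$ is torsion free, the hypothesis gives $\pi\circ(\Delta_X-u)\circ\pi=0$. Expanding this identity shows that $9[\Delta_X]\in I$. A smooth cubic containing a line has a unirational parametrization of degree two, so also $2[\Delta_X]\in I$. Hence $[\Delta_X]\in I$. The coefficient of $X\times\mathrm{pt}$ is one, as we see by projecting to the first factor.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} A.~B.~Altman and S.~L.~Kleiman, \textit{Foundations of the theory of Fano schemes}, Compos. Math. \textbf{34} (1977), 3--47.

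\bibitem{brosnan} P.~Brosnan, \textit{Steenrod operations in Chow theory}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1869--1903.

\bibitem{egs} P.~Engel, O.~de Gaay Fortman and S.~Schreieder, \textit{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem{fulton} W.~Fulton, \textit{Intersection theory}, second edition, Springer, 1998.

\bibitem{gll} O.~Gabber, Q.~Liu and D.~Lorenzini, \textit{The index of an algebraic variety}, Invent. Math. \textbf{192} (2013), 567--626.

\bibitem{gs} S.~Galkin and E.~Shinder, \textit{The Fano variety of lines and rationality problem for a cubic hypersurface}, arXiv:1405.5154.

\bibitem{lyu} R.~Lyu, \textit{Cylinder maps of algebraic cycles on cubic hypersurfaces}, arXiv:1810.12394.

\bibitem{mboro} R.~Mboro, \textit{Remarks on the $\CH_2$ of cubic hypersurfaces}, arXiv:1701.04488.

\bibitem{shen} M.~Shen, \textit{Rationality, universal generation and the integral Hodge conjecture}, Geom. Topol. \textbf{23} (2019), 2861--2898; arXiv:1602.07331.

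\bibitem{voisin} C.~Voisin, \textit{On the universal $\CH_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. \textbf{19} (2017), 1619--1653.

\end{thebibliography}

\end{document}
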